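\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{propo}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theos}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hi}{\mathrm{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Maximum Principle for Sub-Riemannian Geodesics\\ in Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In infinite dimensions, a sub-Riemannian geodesic may be elusive, that is, neither normal nor abnormal. We prove that a maximum principle with Goh conditions nevertheless holds on every strong sub-Riemannian Hilbert manifold, once covectors are replaced by families of covectors of linear growth. For structures of step two on Banach manifolds, we obtain a necessary and sufficient first order condition, and we show that all geodesics are smooth, including the elusive ones.
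\end{abstract}

\section*{Introduction}

A sub-Riemannian structure on a manifold $M$ consists of a distribution $\Delta$ of admissible velocities and of a metric with which to measure them. Locally, the admissible curves solve a control system $\dot q=\xi_qu$, and the geodesics minimize the action $A(u)=\frac12\int|u|^2$ on a level set of the endpoint map $E:u\mapsto q(1)$.

In finite dimensions, the study of geodesics rests on two results \cite{ABB}.
\begin{itemize}
\item The Pontryagin Maximum Principle. A minimizing geodesic is \textit{normal}, meaning that it lifts to a solution of
\begin{equation}\label{eq:ham}
\dot q=\partial_ph(q,p),\qquad \dot p=-\partial_qh(q,p),\qquad h(q,p)=\tfrac12|\xi_q^*p|^2,
\end{equation}
or \textit{abnormal}, meaning that it lifts to a nonzero solution of the adjoint equation that annihilates $\Delta$.
\item The Goh conditions, in the form proved by Agrachev and Sarychev \cite{AS}. If the geodesic is not normal, the abnormal lift can be chosen so as to annihilate $[\Delta,\Delta]$ too. Hence geodesics are normal and smooth in step two, that is, when $\Delta+[\Delta,\Delta]=TM$.
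\end{itemize}

When $M$ is a Banach manifold, the range of $dE(u)$ can be a dense proper subspace, and the proofs of both results break down. Arguill\`ere and Tr\'elat \cite{AT} called the geodesics that escape the first one \textit{elusive}. Arguill\`ere \cite{A} developed the general theory, proved that solutions of \eqref{eq:ham} are geodesics, and singled out the characterization of elusive geodesics as the main open problem (see also \cite{GMV} for the normal equation). He also asked for a choice of tangent and cotangent spaces that would make them disappear. The usual maximum principles in infinite dimensions do not help, since they require a finite codimension condition \cite{F,LY,LLZZ} which fails precisely along these curves. Asymptotic multiplier rules \cite{BKMW} avoid that condition, but they do not control the size of the multipliers.

Our aim is to recover both results with no assumption on the range of $dE(u)$. In Section \ref{sec:gen}, we replace a covector by a family $(p_\lambda)_{\lambda\geq1}$ of size $O(\lambda)$, and we ask that equations hold up to errors that are $O(\lambda^{-m})$ for every $m$, as in Colombeau's generalized numbers \cite{Co}. This defines \textit{generalized normal} and \textit{generalized Goh} curves. In finite dimensions these are the usual notions. In any dimension, generalized normal curves are smooth, and their arcs of length $\delta$ are minimizing up to $O(\delta^m)$ for every $m$.

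Section \ref{sec:pmp} contains the main results. As in \cite{A}, first order conditions are stated for curves that lie in a trivializing chart.
\begin{theos}
On a strong sub-Riemannian Hilbert manifold, every minimizing geodesic is generalized normal or generalized Goh.
\end{theos}
In step two, the Goh case is excluded, the manifold need not be Hilbert, and the condition has a converse.
\begin{theos}
Let $M$ be a Banach manifold with a strong sub-Riemannian structure of step two. Then every geodesic is of class $\CC^\infty$. Moreover, a bounded control $u$ is generalized normal if and only if, for every $\alpha<2$,
$$
A(v)\geq A(u)-C_\alpha\|v-u\|_{L^2}^\alpha
$$
for all controls $v$ near $u$ with the same endpoint.
\end{theos}
This applies to the groups of diffeomorphisms of \cite{AT} over a compact manifold of step two, for instance a contact manifold.

The finite dimensional proof compares the index of a second variation with the corank of $dE(u)$, which has no meaning here. Instead, we perturb the control and restore its endpoint by small loops. This is the scheme used for corners in \cite{LM,HLD}; in finite dimensions, fractional regularity of controls was obtained in \cite{LZ}. The new point is a feedback between regularity and cost. The smoother the geodesic, the cheaper the loops, and the cheaper the loops, the smoother the geodesic. In the limit, an error $z$ is corrected at a cost $|z|^\theta$ for any $\theta<1$, and the covectors $p_\lambda$ are obtained by duality.

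In Section \ref{sec:groups}, we treat groups of step two with no bracket generating assumption, so that their orbits may be merely dense.
\begin{theos}
In a strong sub-Riemannian Banach Lie group $\Hi\times\mathrm Z$ of step two, the control of every minimizing geodesic is continuous, and has the form $u(t)=e^{t\Omega}u(0)$ for a possibly unbounded skew-adjoint operator $\Omega$ on a Hilbert space containing $\Hi$.
\end{theos}

Finally, Section \ref{sec:ex} shows that generalized covectors cannot be avoided. We construct an elusive geodesic on an exactly controllable Hilbert manifold of step two. It cannot be made normal or abnormal by passing to a dense submanifold that contains the orbit, which was the remedy proposed in \cite{A}.

Two questions are left aside. We do not consider weak metrics, and we say nothing more about generalized Goh geodesics. Already in finite dimensions these exist \cite{Mo} and need not be smooth \cite{C+}, and in some infinite dimensional structures every curve is generalized Goh (Remark \ref{rem:goh}).

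\section{Generalized Extremals}\label{sec:gen}

\subsection{Notations}

A strong sub-Riemannian structure \cite{A} on a Banach manifold $M$ is given by a smooth Hilbert bundle $(\mathcal H,g)$ over $M$ and a smooth bundle morphism $\xi:\mathcal H\to TM$, whose image is $\Delta$. We consider curves contained in a chart over which $\mathcal H$ is trivial, which includes all short arcs. We thus take $M$ to be an open subset of a Banach space $\B$, and $\mathcal H=M\times\Hi$ with $\Hi$ a Hilbert space. Writing $g_q=\la G_q\cdot,\cdot\ra$ and replacing $\xi_q$ by $\xi_qG_q^{-1/2}$, we may assume that $g$ is the inner product of $\Hi$.

For $a\in\Hi$, let $X_a(q)=\xi_qa$, and let $[X,X']=dX'.X-dX.X'$. The structure has \textbf{step two} at $q$ if $\B$ is the algebraic span of the vectors $X_a(q)$ and $[X_a,X_b](q)$, for $a,b\in\Hi$.

Let $I=[0,1]$ and fix $q_0\in M$. A control is an element $v$ of $L^2(I,\Hi)$. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for $L^1$ norms. The trajectory $q_v$ solves $\dot q_v=\xi_{q_v}v$, $q_v(0)=q_0$. Its length is $\|v\|_1$, its action is $A(v)=\frac12\|v\|^2$, and its endpoint is $E(v)=q_v(1)$. A \textbf{minimizing geodesic} is a control of constant norm whose length is the distance $d(q_0,E(v))$. By the Cauchy-Schwarz inequality, it minimizes $A$ among controls with the same endpoint. A \textbf{geodesic} is a control that is minimizing on a neighbourhood of each time. We use the same words for the trajectories.

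From now on, $u$ is a fixed \textit{bounded} control, with trajectory $q$ defined on $I$. Constants may depend on $u$.

\subsection{Expansion of the Endpoint Map}

Let $R_v(t)\in L(\B)$ be the invertible operator solving $\dot R_v=-R_v\,dX_{v(t)}(q_v(t))$ with $R_v(1)=\mathrm{Id}$. For $a,b\in\Hi$, set
$$
Y_v(t)a=R_v(t)X_a(q_v(t)),\qquad F_v(t)(a,b)=R_v(t)[X_a,X_b](q_v(t)).
$$
The bilinear map $F_v(t)$ is skew-symmetric, and direct differentiation gives
\begin{equation}\label{eq:dE}
dE(v)w=\int_IY_vw,\qquad \dot Y_v(t)=F_v(t)(v(t),\cdot).
\end{equation}
We omit the index when $v=u$. Both $Y$ and $F$ are Lipschitz in operator norm.

Since $q(I)$ is compact, $\xi$ and its first two derivatives are bounded on a uniform neighbourhood of it. By Gronwall's lemma, there is a ball $\U\subset L^2(I,\Hi)$ centered at $u$ on which $E$ is defined and smooth, and on which
\begin{equation}\label{eq:gron}
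\sup_I\big(|Y_v-Y|+|F_v-F|\big)\leq C\|v-u\|_1.
\end{equation}
Integrating $dE$ along a segment, we get, for $v$ and $v+w$ in $\U$,
\begin{equation}\label{eq:first}
\Big|E(v+w)-E(v)-\int_IYw\Big|\leq C\big(\|v-u\|_1+\|w\|_1\big)\|w\|_1.
\end{equation}
We will need one more term when $w$ has mean zero.

\begin{lem}\label{lem:exp}
Let $v,v+w\in\U$ and $W(t)=\int_0^tw$. If $W(1)=0$, then
$$
E(v+w)-E(v)=\int_IYw+\frac12\int_IF(W,w)+\mathcal R,
$$
where
$$
|\mathcal R|\leq C\int_I|W|\Big(|v-u|+\big(\|v-u\|_1+\|w\|_1\big)\big(|v|+|w|\big)\Big).
$$
\end{lem}
\begin{proof}
By \eqref{eq:dE} and an integration by parts,
$$
E(v+w)-E(v)=-\int_0^1\!\!\int_IF_{v+\tau w}(v+\tau w,W)\,dt\,d\tau.
$$
Replace $F_{v+\tau w}$ by $F$ using \eqref{eq:gron}. What remains is
$$
-\int_IF(u,W)-\int_IF(v-u,W)+\frac12\int_IF(W,w),
$$
and the first of these terms equals $\int_IYw$.
\end{proof}

\subsection{Definitions}

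For $p\in\B^*$, the curve $p(t)=R(t)^*p$ solves the adjoint equation $\dot p=-dX_u(q)^*p$, and $\xi_{q(t)}^*p(t)=Y(t)^*p\in\Hi$. The control $u$ is \textbf{normal} if $u=Y^*p$ for some $p$, which is equivalent to \eqref{eq:ham}. It is \textbf{abnormal} if $Y^*p=0$ for some $p\neq0$. A minimizing geodesic that is neither is \textbf{elusive}.

We write $O(\lambda^{-\infty})$ for a quantity that is $O(\lambda^{-m})$ for every $m$.

\begin{defi}
A \textbf{generalized covector} is a family $(p_\lambda)_{\lambda\geq1}$ in $\B^*$ with $|p_\lambda|=O(\lambda)$. The control $u$ is \textbf{generalized normal} if there is one for which
$$
\|u-Y^*p_\lambda\|=O(\lambda^{-\infty}).
$$
It is \textbf{generalized Goh} if there is one for which $|p_\lambda|=1$ and
$$
\sup_{t\in I}\big(|p_\lambda\circ Y(t)|+|p_\lambda\circ F(t)|\big)=O(\lambda^{-\infty}).
$$
\end{defi}
The second condition says that $p_\lambda(t)$ annihilates $\Delta$ and $[\Delta,\Delta]$ along $q$, up to a negligible error.

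\begin{remark}
If $dE(u)$ has closed range, so does its adjoint $p\mapsto Y^*p$, and generalized normal means normal. In finite dimensions, compactness of the unit sphere also turns a generalized Goh covector into an exact one.
\end{remark}

\begin{defi}
The control $u$ is \textbf{stationary} if, for every $\alpha\in(1,2)$, there is $C_\alpha$ such that $A(v)\geq A(u)-C_\alpha\|v-u\|^\alpha$ for all $v$ near $u$ with $E(v)=E(u)$.
\end{defi}
Minimizing geodesics are stationary. Stationary controls are critical points of the action with fixed endpoints in the sense of \cite{A}.

\subsection{Properties of Generalized Normal Curves}

\begin{propo}\label{prop:normal}
Let $u$ be generalized normal.
\begin{enumerate}
\item The control $u$ and its trajectory are of class $\CC^\infty$ on $I$. For every $k$, the curve $(q(\cdot),p_\lambda(\cdot))$ solves \eqref{eq:ham} up to an error that is $O(\lambda^{-\infty})$ in $\CC^k$ norm.
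\item The speed $c=|u|$ is constant. For every $m$, and all $t<t+\delta$ in $I$,
$$
c\,\delta\leq d(q(t),q(t+\delta))+C_m\delta^m.
$$
\item The control $u$ is stationary.
\end{enumerate}
\end{propo}
\begin{proof}
Let $f_\lambda=Y^*p_\lambda$ and $\eps_\lambda=\|u-f_\lambda\|$.

1. We use H\"older spaces $\CC^\rho$ with $\rho$ not an integer. Suppose that $Y\in\CC^\rho$, as is the case for $\rho=1/2$. Then $f_{2\lambda}-f_\lambda$ is $O(\lambda)$ in $\CC^\rho$ and $O(\lambda^{-\infty})$ in $L^2$. By interpolation, it is $O(\lambda^{-\infty})$ in $\CC^{\rho'}$ for all $\rho'<\rho$. Summing over $\lambda,2\lambda,4\lambda,\dots$, we find that $u\in\CC^{\rho'}$, and that $u-f_\lambda=O(\lambda^{-\infty})$ in that space. The differential equations for $q$ and $R$ then give $q,Y\in\CC^{\rho'+1}$, and we can iterate. The errors in the two equations \eqref{eq:ham} are $\xi_q(u-f_\lambda)$ and $-dX_{u-f_\lambda}(q)^*p_\lambda(t)$, so they are negligible.

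2. By \eqref{eq:dE} and skew-symmetry, $\frac12\frac d{dt}|f_\lambda|^2=p_\lambda F(u,f_\lambda-u)$. This tends to $0$ uniformly, so $|u|$ is constant.

Now let $v=u+w\in\U$ have the same endpoint as $u$, with $w$ supported in an interval of length $\delta$. By \eqref{eq:first}, $|\int Yw|\leq C\|w\|_1^2\leq C\delta\|w\|^2$. Therefore
\begin{equation}\label{eq:low}
A(v)-A(u)=\tfrac12\|w\|^2+\la u,w\ra\geq\big(\tfrac12-C\lambda\delta\big)\|w\|^2-\eps_\lambda\|w\|.
\end{equation}
We may assume that $c>0$ and that $\delta$ is small. Take a horizontal curve from $q(t)$ to $q(t+\delta)$ of length $L<c\delta$. Parametrize it with constant speed on $[t,t+\delta]$, and extend its control by $u$. The resulting control $v$ lies in $\U$, and $A(u)-A(v)\geq c(c\delta-L)/2$. With $\lambda=1/(4C\delta)$, the right-hand side of \eqref{eq:low} is at least $-\eps_\lambda^2$. Hence $c\delta-L\leq2\eps_\lambda^2/c=O(\delta^m)$.

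3. Apply \eqref{eq:low} with $\delta=1$ and $\lambda=\|w\|^{-1/m}$. This gives $A(v)-A(u)\geq-C_m\|w\|^{2-1/m}$.
\end{proof}

\section{The Maximum Principle}\label{sec:pmp}

\subsection{Nondegenerate Controls}

Consider the bounded set
$$
S=\{Y(t)a\mid t\in I,\ |a|\leq1\}\cup\{F(t)(a,b)\mid t\in I,\ |a|,|b|\leq1\}\subset\B,
$$
and let $S_N$ be the set of sums of $N$ elements of $S$. Note that $\tau S\subset S$ for $|\tau|\leq1$.

\begin{defi}
The control $u$ is \textbf{nondegenerate} if, for some $N$, every point of the unit ball of $\B$ is within $1/4$ of a point of $S_N$.
\end{defi}

\begin{lem}\label{lem:nondeg}
\begin{enumerate}
\item If the structure has step two at some point of $q(I)$, then $u$ is nondegenerate.
\item More generally, $u$ is nondegenerate if $\B$ is spanned by the values at $q(t_0)$ of the fields $X_a$, $[X_a,X_b]$ and $[X_{u(t_0)},[X_a,X_b]]$, for some Lebesgue point $t_0\in(0,1)$ of $u$.
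\item If $\B$ is a Hilbert space, then $u$ is nondegenerate if and only if it is not generalized Goh.
\end{enumerate}
\end{lem}
\begin{proof}
1. Since $R(t)$ is invertible, $\B=\bigcup_NS_N$. By Baire's theorem, some $\overline{S_N}$ has an interior point, so $\overline{S_{2N}}$ contains a ball centered at $0$. For a larger $N$, $\overline{S_N}$ contains the unit ball.

2. Add to $S$ the vectors $R(t_0)[X_{u(t_0)},[X_a,X_b]](q(t_0))$ with $|a|,|b|\leq1$. By the same argument, sums of $N$ elements of the enlarged set are dense in the unit ball for some $N$. The added vectors are the limits, uniformly in $a$ and $b$, of
$$
n\big(F(t_0+1/n)-F(t_0)\big)(a,b)\in S_{2n}.
$$
It suffices to fix $n$ so that the error is below $1/(8N)$.

3. Let $c=\inf_{|p|=1}\sup_{z\in S}p(z)$. The control is generalized Goh exactly when $c=0$. If it is nondegenerate, then $c\geq3/(4N)$.

Conversely, let $c>0$ and $|z|\leq1$. By the Hahn-Banach theorem, there is a point $x$ of the convex hull of $S$ with $|x-cz|\leq c/8$. We use Maurey's sampling argument \cite{Pi}. Let $z_1,\dots,z_N$ be independent random points of $S$ with mean $x$. The expectation of $|x-\frac1N\sum z_i|^2$ is at most $\sup_S|\cdot|^2/N$. For $N$ large, independently of $z$, some choice of the $z_i$ therefore satisfies $|z-\frac1{cN}\sum z_i|\leq1/4$. If moreover $cN\geq1$, this sum belongs to $S_N$.
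\end{proof}

\subsection{Statement of the Theorems}

\begin{theo}[Characterization]\label{th:char}
On a strong sub-Riemannian Banach manifold, a bounded nondegenerate control is stationary if and only if it is generalized normal. In that case, it is of class $\CC^\infty$.
\end{theo}

The proof occupies the next three subsections. Together with Lemma \ref{lem:nondeg}, it gives the following two results at once.

\begin{theo}[Maximum principle]\label{th:pmp}
On a strong sub-Riemannian Hilbert manifold, every minimizing geodesic is generalized normal, and then smooth, or generalized Goh.
\end{theo}

\begin{cor}\label{cor:two}
On a strong sub-Riemannian Banach manifold of step two, every geodesic is smooth, every minimizing geodesic is generalized normal, and the generalized normal controls are exactly the bounded stationary ones.

The first two conclusions also hold for medium fat structures, that is, when the values at $x$ of the fields $X_a$, $[X_a,X_b]$ and $[X_c,[X_a,X_b]]$, for $a,b\in\Hi$, span $\B$ whenever $\xi_xc\neq0$.
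\end{cor}

Smoothness is a local property, so that conclusion holds for all geodesics, whether or not they lie in a chart. In finite dimensions, Theorem \ref{th:pmp} is the theorem of Agrachev and Sarychev.

\begin{example}
Let $\Sigma$ be a compact oriented Riemannian manifold with a smooth subbundle $D\subset T\Sigma$ such that $D+[D,D]=T\Sigma$. For an integer $n>\dim\Sigma/2+1$, the $H^n$ sections of $D$, with the $H^n$ norm, define a smooth strong right-invariant structure on the group $\mathcal D^n(\Sigma)$ of Sobolev diffeomorphisms \cite[Examples 1 and 2]{AT}.

Choose smooth sections $X_1,\dots,X_r$ of $D$ which, with their brackets $[X_i,X_j]$, span $T\Sigma$. For $f\in H^n(\Sigma,\R)$, the vector fields $\varphi\mapsto f\,(X_i\circ\varphi)$ and $\varphi\mapsto X_j\circ\varphi$ on $\mathcal D^n(\Sigma)$ are smooth and horizontal. Their bracket is $\varphi\mapsto f\,([X_i,X_j]\circ\varphi)$. Every tangent vector at $\varphi$ is a finite sum of values of such fields, so the structure has step two. Consequently, all its geodesics are $\CC^\infty$ curves in $\mathcal D^n(\Sigma)$, and their short arcs are generalized normal.
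\end{example}

\begin{remark}\label{rem:goh}
Theorem \ref{th:pmp} gives no information when every curve is generalized Goh, and some such limitation is necessary. On the Hilbert space $\bigoplus_{n\geq0}(\R^2)^{\otimes n}$, let $\xi_qa=q\otimes a$ and $q_0=1$. The endpoint of a control is the signature of the corresponding plane curve. By the uniqueness theorem of Hambly and Lyons \cite{HL,LDZ}, every injective rectifiable plane curve lifts to a minimizing geodesic. Without a condition on brackets, geodesics therefore have no regularity beyond being Lipschitz.
\end{remark}

\subsection{Approximation by Polynomials}

We measure regularity in the manner of Campanato \cite{Ca}, but we leave the degree of the polynomials free.

Let $f$ be an $L^2$ function on $I$ with values in a Banach space. For an interval $J\subset I$, let $e_k(f,J)$ be the distance in $L^2(J)$ from $f$ to the polynomials of degree less than $k$. A \textbf{$\delta$-family} is a family of subintervals of $I$ of length $\delta$ with disjoint interiors.

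\begin{defi}
For $s\geq0$, we write $f\in\PP^s$ if there are $k\geq1$ and $C$ such that
$$
\sum_Je_k(f,J)^2\leq C\delta^{2s}
$$
for every $\delta>0$ and every $\delta$-family.
\end{defi}
Only small $\delta$ matter, the integer $k$ can always be increased, and $\PP^0=L^2$.

\begin{lem}\label{lem:Y}
If $u\in\PP^s$, then $Y\in\PP^{s+1}$.
\end{lem}
\begin{proof}
Let $\Pi_Jf$ be the Legendre expansion of $f$ on $J$, truncated to degrees less than $k$. The operator $\Pi_J$ reproduces polynomials of degree less than $k$, and its kernel is scalar and bounded by $C_k/|J|$. Hence
$$
\|f-\Pi_Jf\|_{L^2(J)}\leq C_ke_k(f,J),\qquad \sup_J|\Pi_Jf|\leq C_k\sup_J|f|.
$$
We use three facts.

First, if $\dot f\in\PP^\sigma$, then $f\in\PP^{\sigma+1}$, because $e_{k+1}(f,J)\leq|J|\,e_k(\dot f,J)$.

Second, a continuous bilinear product of two bounded elements $f,f'$ of $\PP^\sigma$ is in $\PP^\sigma$. Indeed, it is approximated on $J$ by the product of $\Pi_Jf$ and $\Pi_Jf'$.

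Third, if $f\in\PP^\sigma$ is Lipschitz and $G$ is smooth near $f(I)$, then $G\circ f\in\PP^\sigma$. To see this, fix an integer $n\geq\sigma$, and let $T_J$ be the Taylor polynomial of $G$ of degree $n$ at a point of $f(J)$. Since $f(I)$ is compact, the $T_J$ are uniformly Lipschitz on bounded sets, and $|G(f)-T_J(f)|\leq C\delta^n$ on $J$ when $\delta=|J|$ is small. Thus
$$
\|G(f)-T_J(\Pi_Jf)\|_{L^2(J)}\leq C\big(\delta^{n+1/2}+e_k(f,J)\big),
$$
and $T_J(\Pi_Jf)$ is a polynomial of bounded degree.

Now $x=(q,R)$ is Lipschitz and solves an equation $\dot x=G(x)u$ with $G$ smooth. By these facts, $x\in\PP^\sigma$ implies $x\in\PP^{\min(\sigma,s)+1}$. After finitely many steps, $x\in\PP^{s+1}$. Since $Y$ is a smooth function of $x$, the lemma follows.
\end{proof}

\subsection{Correcting the Endpoint}

In this subsection, $u$ is nondegenerate and belongs to $\PP^s$ for some $s\geq0$. We set
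$$
\theta=\frac{2s+1}{2s+2}\in[1/2,1).
$$
We first move the endpoint of a nearby control approximately in a prescribed direction. No regularity is assumed on that control.

\begin{lem}\label{lem:step}
There are $\eps,C>0$ with the following property. Let $v$ be a control and $z\in\B$, with $r=\|v-u\|\leq\eps$ and $\zeta=|z|\leq\eps$. Then there is a control $w$ such that $v+w\in\U$ and
$$
|E(v+w)-E(v)-z|\leq\zeta/2,\qquad \|w\|^2+|\la u,w\ra|\leq C\big(\zeta^\theta+r\sqrt\zeta\big).
$$
\end{lem}
\begin{proof}
Assume $\zeta>0$. Fix $k$ suitable both for $u\in\PP^s$ and for $Y\in\PP^{s+1}$. Fix $\beta\in\CC_c^\infty(0,1)$ with $\int\beta^2=1$, orthogonal to the polynomials of degree less than $k$. Its derivative $\beta'$ is orthogonal to them too.

We will choose a small $\eta$, then a large $K\geq1$, then a small $\eps$. Constants denoted by $C_0$ depend on none of these, and those denoted by $C_\eta$ depend only on $\eta$. The norm estimates below show that all the controls we use lie in $\U$ once $\eps$ is small.

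By nondegeneracy, there are times $t_i\in I$ and vectors $a_i,b_i,c_i$ in the unit ball of $\Hi$, for $1\leq i\leq N$, such that
\begin{equation}\label{eq:dec}
\Big|z-\zeta\sum_i\big(Y(t_i)c_i+F(t_i)(a_i,b_i)\big)\Big|\leq\zeta/4.
\end{equation}
Let $I_i\subset I$ be an interval of length $\eta$ containing $t_i$.

\paragraph{The linear terms.} Let $w_0=\frac\zeta\eta\sum_ic_i\mathbf 1_{I_i}$ and $v'=v+w_0$. Then $\|w_0\|_1\leq N\zeta$ and $\|w_0\|\leq N\zeta/\sqrt\eta$, so that
$$
\|v'-u\|\leq r':=r+N\zeta/\sqrt\eta.
$$
Since $Y$ is Lipschitz, \eqref{eq:first} gives
\begin{equation}\label{eq:lin}
\Big|E(v')-E(v)-\zeta\sum_iY(t_i)c_i\Big|\leq C_0\zeta(\eta+r+\zeta).
\end{equation}

\paragraph{Choice of the intervals.} The bracket terms will be produced by loops of speed $\mu$ and duration $\delta$, where
$$
\mu=K\big(\zeta^{s/(2s+2)}+r'\big),\qquad\delta=\sqrt\zeta/\mu.
$$
We have $\delta\leq\zeta^{1/(2s+2)}$, and hence
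\begin{equation}\label{eq:mu}
\mu^2\delta^2=\zeta,\qquad\delta^s+r'\leq\mu/K.
\end{equation}
Cut $I$ into consecutive intervals $J$ of length $\delta$, discarding the remainder. The numbers
$$
\kappa(J)=\frac{e_k(u,J)^2}{\delta^{2s}}+\frac{e_k(Y,J)^2}{\delta^{2s+2}}+\frac{\|v'-u\|_{L^2(J)}^2}{r'^2}
$$
have sum at most $C_0$. For $\eps$ small, each $I_i$ contains at least $\eta/(2\delta)\geq2N$ of these intervals, and at least half of those satisfy $\kappa(J)\leq4C_0\delta/\eta$. We can therefore pick \textit{distinct} intervals $J_i=[\tau_i,\tau_i+\delta]\subset I_i$ such that
\begin{equation}\label{eq:good}
e_k(u,J_i)\leq C_\eta\delta^{s+\frac12},\quad e_k(Y,J_i)\leq C_\eta\delta^{s+\frac32},\quad\int_{J_i}|v'-u|\leq C_\eta r'\delta.
\end{equation}

\paragraph{The loops.} Let $w_1$ vanish outside the $J_i$, with
$$
w_1(\tau_i+\delta\tau)=\mu\big(\beta'(\tau)a_i+\beta(\tau)b_i\big),\qquad0\leq\tau\leq1.
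$$
Its primitive $W$ also vanishes outside the $J_i$. We have $|w_1|\leq C_0\mu$ and $|W|\leq C_0\mu\delta$. We examine the three terms of Lemma \ref{lem:exp}, applied to $v'$ and $w_1$.

On each $J_i$, the components of $w_1$ are orthogonal to the polynomials of degree less than $k$. By \eqref{eq:good} and \eqref{eq:mu},
\begin{equation}\label{eq:cross}
\Big|\int_IYw_1\Big|\leq C_\eta\mu\delta^{s+2}\leq C_\eta\zeta/K,\qquad|\la u,w_1\ra|\leq C_\eta\mu\delta^{s+1}\leq C_\eta\mu^2\delta.
\end{equation}
Next, skew-symmetry and an integration by parts give
$$
\frac12\int_{J_i}F(t_i)(W,w_1)=\mu^2\delta^2\Big(\int_0^1\beta^2\Big)F(t_i)(a_i,b_i)=\zeta F(t_i)(a_i,b_i).
$$
Replacing $F(t_i)$ by $F(t)$ changes this by at most $C_0\eta\zeta$. Finally, by \eqref{eq:good} and the boundedness of $u$,
$$
|\mathcal R|\leq C_\eta\,\mu\delta\,\big(r'\delta+(r'+\mu\delta)\,\delta\,(1+\mu)\big)\leq C_\eta\zeta\big(K^{-1}+r'+\delta+\sqrt\zeta\big).
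$$

\paragraph{Conclusion.} Let $w=w_0+w_1$. Combining these estimates with \eqref{eq:dec} and \eqref{eq:lin},
$$
\frac{|E(v+w)-E(v)-z|}\zeta\leq\frac14+C_0(\eta+r+\zeta)+C_\eta\big(K^{-1}+r'+\delta+\sqrt\zeta\big).
$$
This is at most $1/2$ when $\eta$, $K$ and $\eps$ are chosen in that order. Moreover $\|w_0\|^2+|\la u,w_0\ra|\leq C\zeta\leq C\zeta^\theta$, and by \eqref{eq:cross},
$$
\|w_1\|^2+|\la u,w_1\ra|\leq C\mu^2\delta=C\mu\sqrt\zeta\leq C\big(\zeta^\theta+r\sqrt\zeta\big).\qedhere
$$
\end{proof}

Iterating the lemma brings a control back exactly to the level set of $u$.

\begin{propo}\label{prop:corr}
For every small enough $w\in L^2(I,\Hi)$, there is $v\in\U$ such that
$$
E(v)=E(u),\qquad\|v-u\|\leq C\rho,\qquad|\la u,v-u-w\ra|\leq C\rho^2,
$$
where $\rho=\|w\|+|E(u+w)-E(u)|^{\theta/2}$.
\end{propo}
\begin{proof}
Let $v_0=u+w$. Define $v_{j+1}=v_j+w_j$ by applying Lemma \ref{lem:step} to $v_j$ and $z_j=E(u)-E(v_j)$, so that $|z_j|\leq2^{-j}|z_0|$. Since $1/2\leq\theta<1$ and $|z_0|\leq1$, we have
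$$
|z_j|^\theta\leq2^{-j/2}\rho^2,\qquad|z_j|^{1/2}\leq2^{-j/2}\rho.
$$
With $C$ the constant of the lemma, fix $\Lambda$ such that $\Lambda\geq1+7\sqrt{C(1+\Lambda)}$. Take $w$ so small that $\Lambda\rho\leq\eps$ and $|z_0|\leq\eps$. As long as $\|v_j-u\|\leq\Lambda\rho$, the lemma applies and gives
$$
\|w_j\|^2+|\la u,w_j\ra|\leq C(1+\Lambda)2^{-j/2}\rho^2.
$$
As $\sum2^{-j/4}<7$, it follows by induction that $\|v_j-u\|\leq\Lambda\rho$ for all $j$. The sequence $v_j$ converges in $L^2$, and its limit $v$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{th:char}}

By Proposition \ref{prop:normal}, we only need to show that a nondegenerate stationary control $u$ is generalized normal.

Suppose that $u\in\PP^s$, and let $w$, $v$ and $\rho$ be as in Proposition \ref{prop:corr}. Then $A(v)-A(u)\leq\la u,w\ra+C\rho^2$. Stationarity gives, for every $\alpha\in(1,2)$ and all small $w$,
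\begin{equation}\label{eq:key}
-\la u,w\ra\leq C\Big(\|w\|+|E(u+w)-E(u)|^{\theta/2}\Big)^\alpha.
\end{equation}

\paragraph{Gain of regularity.} We claim that $u\in\PP^s$ implies $u\in\PP^{s+1/(2s+4)}$. Set
$$
\sigma=s+\frac1{2s+3},\qquad\text{so that}\qquad\frac\theta2(s+1+\sigma)=\sigma.
$$
Take $k$ suitable for $Y\in\PP^{s+1}$, and a $\delta$-family with $\delta$ small. Let $f=u-\Pi_Ju$ on each interval $J$ of the family, and $f=0$ elsewhere. Since $\Hi$ is a Hilbert space, $\Pi_J$ is an orthogonal projection, and
$$
\la u,f\ra=\|f\|^2=\sum_Je_k(u,J)^2.
$$
If $f\neq0$, we test \eqref{eq:key} with $w=-\delta^\sigma f/\|f\|$.

On each $J$, this control is orthogonal to the polynomials of degree less than $k$. Hence
$$
\Big|\int_IYw\Big|\leq\sum_Je_k(Y,J)\|w\|_{L^2(J)}\leq C\delta^{s+1+\sigma}.
$$
Its primitive $W$ vanishes at the ends of each $J$, so $\|W\|\leq\delta\|w\|$. Lemma \ref{lem:exp} with $v=u$ now yields
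$$
|E(u+w)-E(u)|\leq C\delta^{s+1+\sigma}+C\delta^{1+2\sigma}\leq C\delta^{s+1+\sigma}.
$$
Thus \eqref{eq:key} reads $\delta^\sigma\|f\|\leq C\delta^{\alpha\sigma}$, that is, $u\in\PP^{(\alpha-1)\sigma}$. Taking $\alpha$ close to $2$ proves the claim.

The iterates of $s\mapsto s+1/(2s+4)$ starting from $0$ tend to infinity. Therefore $u\in\PP^s$ for all $s$, and \eqref{eq:key} holds with $\theta$ arbitrarily close to $1$.

\paragraph{Construction of the covectors.} Fix an integer $n\geq2$, and choose $s$ and $\alpha$ so that $\theta\alpha/2\geq n/(n+1)$. By \eqref{eq:first} and by \eqref{eq:key} applied to $-w$,
$$
\la u,w\ra\leq C\big(|dE(u)w|+\|w\|^2\big)^{n/(n+1)}
$$
for small $w$. For the other $w$, this follows from the Cauchy-Schwarz inequality, after increasing $C$. By Young's inequality, for all $w$ and all $\lambda\geq1$,
$$
\la u,w\ra\leq\lambda|dE(u)w|+\lambda\|w\|^2+C\lambda^{-n}.
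$$
Apply this to the positive multiple of $w$ that has norm $\lambda^{-(n+1)/2}$. By homogeneity,
\begin{equation}\label{eq:dual}
\la u,w\ra\leq\lambda|dE(u)w|+C_n\lambda^{(1-n)/2}\|w\|,\qquad w\in L^2(I,\Hi).
\end{equation}

The set $\{Y^*p\mid|p|\leq\lambda\}\subset L^2(I,\Hi)$ is convex and weakly compact, and its support function is $w\mapsto\lambda|dE(u)w|$. Let $Y^*p_\lambda$, with $|p_\lambda|\leq\lambda$, be the projection of $u$ onto it. This choice does not depend on $n$. For $w=u-Y^*p_\lambda$, the characterization of the projection gives $\la Y^*p_\lambda,w\ra=\lambda|dE(u)w|$. Then \eqref{eq:dual} becomes
$$
\|u-Y^*p_\lambda\|\leq C_n\lambda^{(1-n)/2}.
$$
Since $n$ is arbitrary, $u$ is generalized normal.\qed

\section{Geodesics in Groups of Step Two}\label{sec:groups}

Let $\mathrm Z$ be a Banach space and $\omega:\Hi\times\Hi\to\mathrm Z$ a continuous skew-symmetric bilinear map. On the group $M=\Hi\times\mathrm Z$, consider the left-invariant structure
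$$
\dot x=u,\qquad\dot z=\tfrac12\omega(x,u).
$$
The free group of step two over $\Hi$ and the $\ell^2$-product of Heisenberg groups, both studied in \cite{A}, are of this form. The values of $\omega$ do not span $\mathrm Z$ in these two cases, so Corollary \ref{cor:two} does not apply. We make no assumption on $\omega$.

\begin{theo}\label{th:groups}
Let $u$ be a minimizing geodesic of $\Hi\times\mathrm Z$.
\begin{enumerate}
\item The control $u$ is orthogonal to $\ker dE(u)$. Equivalently, $Y^*p_n\to u$ in $L^2$ for some sequence of covectors $p_n$.
\item The control $u$ is continuous. There are a real Hilbert space containing $\Hi$ and a possibly unbounded skew-adjoint operator $\Omega$ on it such that $u(t)=e^{t\Omega}u(0)$.
\end{enumerate}
\end{theo}
\begin{proof}
A loop is an $H^1$ curve $V$ in $\Hi$ that starts and ends at $0$. Its area is $Q(V)=\frac12\int\omega(V,\dot V)$, which changes sign when $V$ is run backwards. For any control $v$ and any loop $V$ on $I$, an integration by parts gives
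\begin{equation}\label{eq:grp}
E(v+\dot V)=E(v)+\Big(0,\ \int_I\omega(V,v)+Q(V)\Big).
\end{equation}
Appending a loop $V$ at the end of a trajectory adds $(0,Q(V))$ to its endpoint.

1. The elements of $\ker dE(u)$ are the derivatives of the loops $V$ such that $\int\omega(V,u)=0$. Fix one, and let $v_\eps=u+\eps\dot V$, so that $E(v_\eps)=E(u)+(0,\eps^2Q(V))$. Let $\tilde V$ be the loop on $[0,1]$ that runs backwards through $V/\sqrt2$ and then backwards through $-V/\sqrt2$, each in time $1/2$. Then $\int\tilde V=0$ and $Q(\tilde V)=-Q(V)$.

Fix $K>0$ and a Lebesgue point $t_0\in(0,1)$ of $u$. Let $J=[t_0,t_0+K\eps]$, and set $W(t)=\eps\tilde V((t-t_0)/(K\eps))$ on $J$ and $W=0$ elsewhere. Let $\bar v$ be the mean of $v_\eps$ on $J$, and let $U$ be the loop on $J$ with $\dot U=v_\eps-\bar v$. As $\eps\to0$, we have $\|\dot U\|_{L^2(J)}=o(\sqrt\eps)$. So $U$ has length $o(\eps)$, while $W$ has length $O(\eps)$. By \eqref{eq:grp}, and since $\int W=0$,
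$$
E(v_\eps+\dot W)=E(u)+\Big(0,\int_J\omega(W,\dot U)\Big).
$$
For every $\kappa>0$,
$$
\int_J\omega(W,\dot U)=Q\Big(\frac{\kappa W+\kappa^{-1}U}{\sqrt2}\Big)-Q\Big(\frac{\kappa W-\kappa^{-1}U}{\sqrt2}\Big).
$$
We cancel this error by appending these two loops, the first one backwards. For a suitable $\kappa=\kappa(\eps)$, their total length is $o(\eps)$. Minimality of $u$ therefore gives $\|u\|\leq\|v_\eps+\dot W\|+o(\eps)$.

Now $\la v_\eps,\dot W\ra=\la\dot U,\dot W\ra=o(\eps)$ and $\|\dot W\|^2=C\eps/K$, with $C$ depending only on $V$. Squaring, we get
$$
0\leq2\eps\la u,\dot V\ra+C\eps/K+o(\eps).
$$
Let $\eps\to0$, then $K\to\infty$. This shows that $\la u,\dot V\ra\geq0$, and the same holds for $-V$.

2. Let $\phi\in\CC_c^\infty((0,1)^2)$ be symmetric, and set $V(t)=\int_I\phi(t,t')u(t')\,dt'$. Since $\omega$ is skew-symmetric, $\int\omega(V,u)=0$. By the first part,
$$
0=\la u,\dot V\ra=\frac12\iint(\partial_t+\partial_{t'})\phi(t,t')\,\la u(t),u(t')\ra\,dt\,dt'.
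$$
The kernel $\la u(t),u(t')\ra$ is symmetric, so this identity extends to all test functions. Hence the kernel is almost everywhere a function of $t-t'$.

The same is true for the mollifications $u_\eps$ of $u$, defined on $(\eps,1-\eps)$. It follows that $|u_\eps(t+\tau)-u_\eps(t)|^2$ does not depend on $t$. For $\eps,\tau\in(0,1/6)$, averaging in $t$ bounds it by $2\int_0^{1-\tau}|u(t+\tau)-u(t)|^2dt$, which tends to $0$ with $\tau$. The $u_\eps$ thus have a common modulus of continuity, and $u$ has a continuous representative on $I$.

Consequently $\la u(t),u(t')\ra=\psi(t-t')$, where $\psi$ is continuous and positive definite on $[-1,1]$. By Krein's extension theorem \cite{Kr}, such a function has the form $\psi(t)=\int e^{it\tau}d\nu(\tau)$ for a finite positive measure $\nu$ on $\R$. The map $u(t)\mapsto e^{it\tau}$ then embeds the closed span of $u(I)$ isometrically in the real Hilbert space $L^2(\nu,\mathbb C)$. We take for $\Omega$ the multiplication by $i\tau$ on this space, extended by $0$ on the orthogonal complement of $u(I)$ in $\Hi$.
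\end{proof}

\begin{example}
Continuity cannot be improved to any H\"older condition. Let $\mathrm Z$ be the space of skew-symmetric trace class operators on $\Hi$, let $\omega(a,b)=a\wedge b$, and let $(e_n,f_n)_{n\geq1}$ be orthonormal. For a nonincreasing square-summable sequence $\sigma_n>0$, set
$$
u(t)=\sum_n\sigma_n\big(\cos(2\pi nt)\,e_n+\sin(2\pi nt)\,f_n\big).
$$
This is a minimizing geodesic, by a computation that goes back to Brockett \cite{Br} (see \cite{GNS} for infinite dimensions). We recall the argument.

A control $v=\sum_n(a_n\cos2\pi nt+b_n\sin2\pi nt)$ ends at $(0,\sum a_n\wedge b_n/(4\pi n))$. Let $s_1\geq s_2\geq\dots$ be the singular values of this operator, each of which occurs twice. The first $m-1$ terms of the sum have total rank at most $2m-2$. Taking the trace norm of the others gives
$$
2\sum_{j\geq m}s_j\leq\sum_{n\geq m}\frac{|a_n|^2+|b_n|^2}{4\pi n}.
$$
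Summing over $m$, we get $\|v\|^2\geq4\pi\sum js_j$, with equality for $u$. When $\sigma_n=1/(\sqrt n\log(n+1))$, the control $u$ is not H\"older continuous, so it is not generalized normal.

It is not generalized Goh either. Indeed, the closed convex hull of the $a\wedge b$ with $|a|,|b|\leq1$ contains the unit ball of $\mathrm Z$, so that $|p|\leq C(|p\circ Y(1)|+|p\circ F(1)|)$. Hence Theorem \ref{th:pmp} does not extend to all Banach manifolds.
\end{example}

\section{An Example: an Elusive Geodesic in Step Two}\label{sec:ex}

We now show that generalized covectors cannot be replaced by ordinary ones in Corollary \ref{cor:two}. Let $D$ be the diagonal operator on $\ell^2$ with entries $e^{-n}$, $n\geq1$, and let $f(\tau)=(e^{-n}\sin n\pi\tau)_{n\geq1}\in\ell^2$. On the Hilbert space $M=\R\times\R\times\ell^2\times\ell^2$, consider the system
\begin{equation}\label{eq:ex}
\dot\tau=a_0,\qquad\dot x=a,\qquad\dot y=Db+xb',\qquad\dot z=x\big(a_0f(\tau)+c\big),
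\end{equation}
with controls $(a_0,a,b,b',c)\in\Hi=\R^2\times(\ell^2)^3$.

The brackets of $\partial_x$ with the fields controlled by $b'$ and $c$ give all directions in $y$ and $z$. The structure therefore has step two, and even satisfies the strong Chow-Rashevski property of \cite{A} with the single field $\partial_x$. By the controllability theorem of that paper, its only orbit is $M$ itself. There is thus no proper dense submanifold to which it could be restricted while keeping an orbit.

\begin{propo}\label{prop:ex}
Let $\bar b=\kappa(e^{-n})_{n\geq1}$. For $\kappa>0$ small enough, the constant control $u=(1,0,\bar b,0,0)$, started at the origin, is an elusive minimizing geodesic.
\end{propo}
\begin{proof}
Along the trajectory, $\tau=t$ and $x=0$. For a solution of the adjoint equation, $p_\tau$, $p_y$ and $p_z$ are constant, and
$$
\dot p_x=-\la p_z,f(t)\ra,\qquad\xi^*p=(p_\tau,p_x,Dp_y,0,0).
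$$
If $\xi^*p=0$, then $p_\tau$, $p_x$ and $p_y$ vanish, and $\la p_z,f\ra\equiv0$ forces $p_z=0$. So $u$ is not abnormal. It is not normal either, since $Dp_y=\bar b$ has no solution in $\ell^2$.

Let $v=(a_0,a,b,b',c)$ have the same endpoint as $u$. Set
$$
\nu=\|x\|,\qquad\mathcal E=\|a_0-1\|^2+\|a\|^2+\|c\|^2.
$$
The Cauchy-Schwarz inequality, applied to the constraint on $y_n(1)$, gives
$$
\|b_n\|^2+\|b_n'\|^2\geq\frac{\bar b_n^2\,e^{-2n}}{e^{-2n}+\nu^2}.
$$
Since $\int a_0=1$, the case $\nu=0$ is settled, and for $\nu>0$ we get
\begin{equation}\label{eq:ex1}
2A(v)-2A(u)\geq\mathcal E-\kappa^2\nu^2\,T(\nu),\qquad T(\nu)=\sum_{n\geq1}\frac1{1+\nu^2e^{2n}}\leq2+L,
\end{equation}
where $L=\max(0,\log(1/\nu))$.

We now use the constraint $z(1)=0$. The function $f$ is bounded and Lipschitz, and $|\tau(t)-t|\leq\|a_0-1\|$. Hence
$$
\Big|\int_Ix(t)f(t)\,dt\Big|=\Big|\int_Ix\,\big(f(t)-a_0f(\tau)-c\big)\,dt\Big|\leq C\nu\sqrt{\mathcal E}.
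$$
Write $x=\sum x_n\sqrt2\sin n\pi t$. The last inequality gives $\sum e^{-2n}x_n^2\leq C\nu^2\mathcal E$. Since $x(0)=x(1)=0$ and $\dot x=a$, we also have $\sum n^2x_n^2\leq\mathcal E$. Distinguishing $n\geq L/2$ from $n<L/2$, we see that $n^2+e^{-2n}\nu^{-2}\geq(2+L)/4$ for every $n\geq1$. Therefore
$$
\nu^2(2+L)\leq4\sum_n\big(n^2+e^{-2n}\nu^{-2}\big)x_n^2\leq C'\mathcal E,
$$
with $C'$ independent of $v$ and $\kappa$. If $\kappa^2\leq1/C'$, then \eqref{eq:ex1} gives $A(v)\geq A(u)$.
\end{proof}

The generalized covector predicted by Corollary \ref{cor:two} is explicit here. Take $p_\tau=1$, $p_x=0$, $p_z=0$, and let $p_y$ have its first $\lfloor\lambda\rfloor$ entries equal to $\kappa$ and the others equal to $0$. Then $|p_\lambda|=O(\sqrt\lambda)$ and $\|u-Y^*p_\lambda\|=O(e^{-\lambda})$.

\begin{remark}
Remove the variable $z$ from \eqref{eq:ex}. The structure still has step two, and the same family of covectors shows that $u$ is still generalized normal. However, no arc of $u$ is minimizing. On an interval of length $\delta$, identified with $[0,\delta]$, take $x=\nu\sqrt2\sin(\pi t/\delta)$, and choose $(b_n,b_n')$ proportional to $(e^{-n},x)$ so as to keep the endpoint. Then $2A$ changes by $\nu^2(\pi^2/\delta-\delta\kappa^2T(\nu))$, which is negative for small $\nu$ because $T(\nu)\to\infty$. Thus the error term in Proposition \ref{prop:normal} cannot be dropped, and stationarity cannot be replaced by minimality in the equivalence of Theorem \ref{th:char}.
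\end{remark}

\end{document}
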